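\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mpq}{\operatorname{intM}^{(p,q)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Analyticity of Critical Points of the Integral Menger Curvature beyond the Hilbert Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every simple closed $C^1$-curve in $\R^n$ of finite energy which is critical for the classical integral Menger curvature $\M^4$ under a length constraint is real analytic in its arc-length parametrization. There is no exceptional set and no assumption on the curvature. In particular, the minimizers of $\M^4$ in every tame knot class are analytic. We also show that smooth critical points of $\Mpq$ are analytic for all even $q\ge4$ and all $p\in(\frac23q+1,q]$, and for $p\in(q,q+\frac23)$ if their curvature does not vanish. The main new ingredient is a positivity property of order three for the degenerate main term in the first variation of $\M^4$.
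\end{abstract}

\section{Introduction}

One way to single out a good shape for a knot is to minimize an energy that prevents strands from passing through each other. O'Hara \cite{OH} built such energies from repulsive potentials. Gonzalez and Maddocks \cite{GM} proposed to use instead the circumradius $R(x,y,z)$ of three points on the curve. For $\gamma:\R/\Z\to\R^n$ this leads to the \emph{integral Menger curvature}
\[
\M^p(\gamma)=\iiint_{(\R/\Z)^3}\frac{|\gamma'(u_1)|\,|\gamma'(u_2)|\,|\gamma'(u_3)|}{R(\gamma(u_1),\gamma(u_2),\gamma(u_3))^p}\dd u_1\dd u_2\dd u_3 .
\]
For $p>3$, Strzelecki, Szuma\'nska and von der Mosel \cite{SSM} proved that simple arc-length parametrized space curves of finite energy are of class $C^{1,1-3/p}$, and Blatt \cite{Bl} identified the energy space as $W^{2-2/p,p}$. Dohmen and Scholtes \cite{DS} recently showed that the absolute minimizers of given length are circles. The regularity of knotted minimizers is harder to study, because the Euler--Lagrange operator is both non-local and degenerate.

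To remove the degeneracy, Blatt and Reiter \cite{BR} introduced the energies $\Mpq$, in which $R^p$ is replaced by
\[
R^{(p,q)}(x,y,z)=\frac{(|y-z|\,|y-x|\,|z-x|)^p}{|(y-x)\wedge(z-x)|^q}.
\]
Thus $\M^p=2^p\operatorname{intM}^{(p,p)}$. In the sub-critical range
\begin{equation}\label{eq:range}
\tfrac23q+1<p<q+\tfrac23,
\end{equation}
a simple arc-length parametrized $C^1$-curve has finite energy if and only if it belongs to $W^{(3p-2)/q-1,q}$ \cite[Theorem~1]{BR}. We call it \emph{critical with respect to fixed length} if a multiple of the first variation of length cancels the first variation of the energy in all smooth directions. In the Hilbert case $q=2$, critical points are smooth by \cite[Theorem~4]{BR}, and Steenebr\"ugge and Vorderobermeier proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{SV}}]\label{thm:SV}
Let $q=2$ and $p\in(\frac73,\frac83)$. Every smooth, simple, arc-length parametrized curve which is critical for $\Mpq$ with respect to fixed length is analytic.
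\end{theorem}

Their proof uses the method of majorants, as do the earlier results \cite{BV,Vo} on O'Hara's energies; see \cite{FSSM} for an extension to critical points under the arc-length constraint. All these results concern energies with a quadratic main term, and none of them applies to $\M^p$ with $p>3$. For some degenerate O'Hara energies, H\"older continuity of the tangent of critical points was obtained in \cite{BRS}. Our main result gives full regularity for one of the classical energies.

\begin{theorem}\label{thm:main}
Let $\gamma\in C^1(\R/\Z,\R^n)$ be simple and parametrized by arc-length, with $\M^4(\gamma)<\infty$. If $\gamma$ is critical for $\M^4$ with respect to fixed length, then $\gamma$ is analytic.
\end{theorem}

For $n=3$ the $C^1$-assumption is automatic by \cite[Theorem~1.2]{SSM}. The last step of the proof works for every even exponent and extends Theorem~\ref{thm:SV} as follows.

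\begin{theorem}\label{thm:even}
Let $q\ge4$ be an even integer and let $p$ satisfy \eqref{eq:range}. Let $\gamma\in H^{1+s}(\R/\Z,\R^n)$, $s>\frac32$, be simple, parametrized by arc-length and critical for $\Mpq$ with respect to fixed length. If $p\le q$, or if $\gamma''$ has no zeros, then $\gamma$ is analytic.
\end{theorem}

In particular, smooth critical points of $\M^4,\M^6,\M^8,\dots$ are analytic. We do not decide whether finite energy suffices for $\M^6,\M^8,\dots$, since the proof of Theorem~\ref{thm:third} below uses the exponent four in an essential way. We also leave open whether the condition on $\gamma''$ is needed for $p>q$.

\subsection*{Expos\'e of the present work}

In Section~\ref{sec:dec} we write the Euler--Lagrange equation for $T=\gamma'$ as
\[
Q(T)+(\lambda+e)T=R+\text{const},
\]
where $Q$ is a degenerate monotone operator, $e\ge0$, and $\lambda>0$ by scaling. For $\M^4$, monotonicity allows us to test with up to two derivatives of $T$. This gives about one derivative of $T$ in $L^4$, which does not bound the curvature. In Section~\ref{sec:Q} we prove that
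\[
\langle Q(S),|\partial|^3S\rangle\ge0 .
\]
This is not a consequence of convexity: for orders above two, inequalities of this type can fail, cf.\ \cite{LS}. We compute the symbol of the quartic form and split off a square. What remains is expressed through the Green function of $-\partial^6$ on an interval, and is nonnegative by an inequality proved in the appendix.

Section~\ref{sec:R} shows that $R$ and $e$ are of lower order. In Section~\ref{sec:proof} we combine difference quotients, in the spirit of the regularity theory for the fractional $p$-Laplacian \cite{BL}, with a nonlinear interpolation argument of the kind introduced by Tartar \cite{Ta}. This yields $T\in H^{3/2}$ and then $T\in H^s$ for some $s>\frac32$. To obtain analyticity we apply the holomorphic inverse function theorem to the translates of $T$, a variant of the parameter trick of Masuda \cite{Ma} and Angenent \cite{An}. Section~\ref{sec:cons} contains consequences for knots.

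\subsection*{Notation}

Functions are defined on $\R/\Z$, frequencies $\xi$ lie in $2\pi\Z$, and $|\partial|$ is the multiplier with symbol $|\xi|$. We write $\|\cdot\|_t$ for the $L^t$-norm and $\Delta_\rho f=f(\cdot+\rho)-f$. The product $a\cdot b$ is extended bilinearly to $\C^n$, and $a^2=a\cdot a$. Constants in $\lesssim$ may depend on $\gamma$ and on fixed exponents.

For $0<s<2$ and $1\le t\le\infty$, the Nikol'skii space $N^s_t=B^s_{t,\infty}$ consists of all $f\in L^t$ with $\|\Delta_\rho^2f\|_t\lesssim\rho^s$. We use the following standard facts, cf.\ \cite[Chapter~3]{ST}. If $f\in N^s_t$ and $s\neq1$, then $\|\Delta_\rho f\|_t\lesssim\rho^{\min(s,1)}$. Moreover,
\[
N^s_t\subset N^{s-1/t+1/t'}_{t'},\qquad H^s\subset N^s_2\subset H^{s'},\qquad H^{3/4}\subset W^{1/2,4}\subset N^{1/2}_4,
\]
provided $t\le t'$, $s'<s$, and the smoothness indices are positive. On $W^{1/2,4}$ we use the seminorm $[f]^4=\int_0^\infty\sigma^{-3}\|\Delta_\sigma f\|_4^4\dd\sigma$.

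\section{Decomposition of the first variation}\label{sec:dec}

From now on $q\ge4$ is even, \eqref{eq:range} holds, and $\gamma$ is as in Theorem~\ref{thm:main} or Theorem~\ref{thm:even}. We put
\[
T=\gamma',\qquad \nu=p-q<\tfrac23,\qquad \nu_+=\max(\nu,0).
\]
In the first case $p=q=4$ and $T\in W^{1/2,4}$. In the second case $T\in C^1$.

For $h,k>0$ let $r=h+k$, $\theta=h/r$ and $\omega=(hkr)^{-\nu}r^{-q}$. To a function $S$ we associate
\begin{gather*}
a=A_hS:=\frac1h\int_0^hS(\cdot-\sigma)\dd\sigma,\qquad b=B_kS:=\frac1k\int_0^kS(\cdot+\sigma)\dd\sigma,\\
c=\theta a+(1-\theta)b,\qquad d=b-a,
\end{gather*}
and the variances $v=(v_1,v_2)=(A_h(S^2)-a^2,\,B_k(S^2)-b^2)$. We set $w=|d|+|v|^{1/2}$. Let
\[
D=\{(h,k)\in(0,\infty)^2\mid 2h+k\le1,\ h+2k\le1\}.
\]
By the domain decomposition in \cite[Section~1]{BR}, we have with $S=\gamma'$, in any regular parametrization,
\begin{equation}\label{eq:energy}
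\Mpq(\gamma)=6\iint_D\int_0^1\omega\,W(a,b)\,|\gamma'(u-h)|\,|\gamma'(u)|\,|\gamma'(u+k)|\dd u\dd h\dd k,
\end{equation}
where $W=J\,|a\wedge b|^q$ and $J=(|a||b||c|)^{-p}$. Since $\gamma$ is bi-Lipschitz, $|a|$, $|b|$ and $|c|$ are bounded away from zero for $S=T$ and $(h,k)\in D$.

We say that an expression is \emph{of order $j$}, and denote it by $O_j$, if it is a finite sum of terms
\[
\chi(a,b,\theta)\,P(d,v)
\]
of the following kind. The factor $P$ is a monomial in the components of $d$ and $v$ of weighted degree at least $j$, where $d$ has weight one and $v$ has weight two. The coefficient $\chi$ is continuous, and holomorphic in $(a,b)$, on the set where $a^2$, $b^2$ and $c^2$ have positive real part. Let
\[
\Phi(d)=q\,(d^2)^{(q-2)/2}d .
\]

\begin{lemma}\label{lem:alg}
There are expressions $V_0,V_1,V_2$ of order $q$ such that, for $S=T$ and $(h,k)\in D$,
\[
W=V_0,\qquad \partial_aW=-\Phi(d)+V_1,\qquad \partial_bW=\Phi(d)+V_2 .
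\]
\end{lemma}

\begin{proof}
As $|T|=1$, we have $1-a^2=v_1$, $1-b^2=v_2$ and
\[
2a\cdot d=v_1-v_2-d^2,\quad 2b\cdot d=v_1-v_2+d^2,\quad 1-c^2=\theta v_1+(1-\theta)v_2+\theta(1-\theta)d^2 .
\]
All these quantities are therefore $O_2$. The function $(z^{-p/2}-1)/(1-z)$ is holomorphic for $\operatorname{Re}z>0$, so $J=1+O_2$. Furthermore,
\begin{gather*}
|a\wedge b|^2=a^2d^2-(a\cdot d)^2=d^2+O_4,\\
\partial_b|a\wedge b|^2=2a^2d-2(a\cdot d)a=2d+O_2,\qquad
\partial_a|a\wedge b|^2=-2b^2d+2(b\cdot d)b=-2d+O_2 .
\end{gather*}
Since $q/2$ is an integer, the claim follows from the product rule.
\end{proof}

Let $\Omega=(0,\infty)^2$ if $p=q=4$, and $\Omega=D$ otherwise. For $S$ uniformly close to $T$, possibly complex valued, we define the main term, the remainder and the additional tension by
\begin{align*}
\langle Q(S),\psi\rangle&=\iint_\Omega\int_0^1\omega\,\Phi(d)\cdot(B_k-A_h)\psi\dd u\dd h\dd k,\\
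R(S)&=-\iint_D\omega\,(A_h^*V_1+B_k^*V_2)\dd h\dd k+\iint_{\Omega\setminus D}\omega\,(B_k-A_h)^*\Phi(d)\dd h\dd k,\\
e(S)&=\iint_D\omega\,\bigl(V_0(\cdot+h)+V_0+V_0(\cdot-k)\bigr)\dd h\dd k .
\end{align*}
The definition of $Q(S)$ does not require $S$ to be close to $T$. All three operators commute with translations.

These integrals converge. Indeed, if $p=q=4$, then Jensen's inequality gives
\[
w^4\lesssim\frac1h\int_0^h|\Delta_{-\sigma}S|^4\dd\sigma+\frac1k\int_0^k|\Delta_\sigma S|^4\dd\sigma,
\]
and therefore
\begin{equation}\label{eq:upper}
\iint_{(0,\infty)^2}r^{-4}\|w\|_4^4\dd h\dd k\lesssim[S]^4 .
\end{equation}
If $S\in C^1$, then $w\lesssim r$, and $\omega r^q=(hkr)^{-\nu}$ is integrable over $D$. In both cases $R(T),e(T)\in L^1$. By H\"older's inequality, $Q(T)$ is continuous on $W^{1/2,4}$ in the first case and on $C^1$ in the second.

\begin{proposition}\label{prop:EL}
We have $e(T)\ge0$, and there are $\lambda>0$ and $C_0\in\R^n$ such that
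\begin{equation}\label{eq:EL}
Q(T)+(\lambda+e(T))\,T=R(T)+C_0 .
\end{equation}
Admissible test functions are all $\psi\in W^{1/2,4}$ if $p=q=4$, and all $\psi\in C^1$ otherwise.
\end{proposition}

\begin{proof}
We have $e(T)\ge0$ because $W\ge0$. Let $\psi$ be smooth with mean zero, and replace $\gamma'$ by $T+\eps\psi$ in \eqref{eq:energy}. For small $\eps$, the $\eps$-derivative of the integrand is bounded by $C\omega(|d|+r)^q$, which is integrable. Writing the Lagrange multiplier as $6\lambda$, we obtain
\begin{equation}\label{eq:EL0}
\iint_D\int_0^1\omega\,(\partial_aW\cdot A_h\psi+\partial_bW\cdot B_k\psi)+\int_0^1(\lambda+e(T))\,T\cdot\psi=0 .
\end{equation}
By Lemma~\ref{lem:alg} this is \eqref{eq:EL}, where $C_0$ accounts for the mean of $\psi$. The larger classes of test functions are admissible by density.

We may now take $\psi=T$ in \eqref{eq:EL0}. The function $W$ is homogeneous of degree $2q-3p$ in $(a,b)$, and $\int e(T)=\frac12\Mpq(\gamma)$. Hence $6\lambda=(3p-2q-3)\Mpq(\gamma)$. This is positive by \eqref{eq:range}, since a closed curve is not a straight line.
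\end{proof}

\section{Estimates of the main term $Q$}\label{sec:Q}

Let $\Sigma=\{\tau\in[0,1]^3\mid\tau_1+\tau_2+\tau_3=1\}$. We identify $\Sigma$ with a triangle of area $\frac12$ through the coordinates $(\tau_1,\tau_2)$, and put
\[
\varphi_{h,k}(\xi)=\int_\Sigma e^{i\xi(k\tau_2-h\tau_1)}\dd\tau .
\]
By the Hermite--Genocchi formula, $\varphi_{h,k}(\xi)$ is the second divided difference of $(i\xi)^{-2}e^{i\xi u}$ at the nodes $-h,0,k$. Thus $d/r$ is obtained from $S'$ by applying the multiplier $\varphi_{h,k}$, and
\begin{equation}\label{eq:phi}
i\xi r\,\varphi_{h,k}(\xi)=\frac{e^{ik\xi}-1}{ik\xi}-\frac{1-e^{-ih\xi}}{ih\xi}.
\end{equation}
The symbol of the main term is, for nonzero $\xi_1,\dots,\xi_q$ with sum zero,
\[
m(\xi_1,\dots,\xi_q)=\iint_\Omega(hkr)^{-\nu}\prod_{j=1}^q\varphi_{h,k}(\xi_j)\dd h\dd k .
\]

\subsection{Monotonicity}

In this subsection and the next, $p=q=4$ and all functions on $\R/\Z$ are real valued. Then $Q$ is the derivative of the convex functional
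\[
E(S)=\iint_{(0,\infty)^2}r^{-4}\|(B_k-A_h)S\|_4^4\dd h\dd k .
\]
By \eqref{eq:upper} we have $E(S)\lesssim[S]^4$, and $Q$ maps $W^{1/2,4}$ continuously to its dual.

\begin{lemma}\label{lem:mon}
For $S,\tilde S\in W^{1/2,4}$ and $\rho>0$,
\begin{gather}
\|\Delta_\rho S\|_4^4\lesssim\rho^2E(S),\label{eq:lower}\\
\langle Q(S)-Q(\tilde S),S-\tilde S\rangle\ge E(S-\tilde S),\label{eq:mon}\\
\langle Q(S),(\Delta_\rho^*)^2\Delta_\rho^2S\rangle\ge-C\,E(\Delta_\rho S).\label{eq:fourth}
\end{gather}
\end{lemma}

\begin{proof}
Let $K_\sigma$ be the average of $B_k-A_h$ over $(h,k)\in[\sigma,2\sigma]^2$. Jensen's inequality gives $\|K_\sigma S\|_4^4\lesssim\sigma^2E(S)$. The symbol of $K_\sigma$ is
\[
2i\int_1^2\frac{1-\cos(t\sigma\xi)}{t\sigma\xi}\dd t,
\]
a smooth function of $\sigma\xi$ with no zeros for $\xi\neq0$. The Littlewood--Paley block of $S$ at frequency $2^j$ is therefore the convolution of $K_{2^{-j}}S$ with a kernel that is bounded in $L^1$, uniformly in $j$. Its $L^4$-norm is $\lesssim2^{-j/2}E(S)^{1/4}$, and summation gives \eqref{eq:lower}.

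Inequality \eqref{eq:mon} follows from $(\Phi(d)-\Phi(\tilde d))\cdot(d-\tilde d)\ge|d-\tilde d|^4$.

For \eqref{eq:fourth}, let $z=d_+-2d_0+d_-$ and $\ell=|d_+-d_0|+|d_--d_0|$, so that $|z|\le\ell$. Since $\Phi'(d_0)\ge4|d_0|^2\operatorname{Id}$, Taylor's formula and Young's inequality give
\[
(\Phi(d_+)-2\Phi(d_0)+\Phi(d_-))\cdot z\ge4|d_0|^2|z|^2-C(|d_0|\ell^2+\ell^3)|z|\ge-C\ell^4 .
\]
Apply this to $d(u)$, $d(u+\rho)$, $d(u+2\rho)$ and integrate.
\end{proof}

\subsection{Positivity of order three}

\begin{theorem}\label{thm:third}
Let $p=q=4$. Every trigonometric polynomial $S:\R/\Z\to\R^n$ satisfies
\[
\langle Q(S),|\partial|^3S\rangle\ge0 .
\]
\end{theorem}

We first compute the symbol. For $x,y\in(0,1)$ we abbreviate $X=x(1-x)$ and $Y=y(1-y)$. Let
\begin{equation}\label{eq:G}
G(x,y)=(2x^3-x^4)Y^2-x^4Y+\tfrac15x^5\qquad\text{for }0<x\le y\le\tfrac12,
\end{equation}
and extend $G$ to $(0,1)^2$ by $G(x,y)=G(y,x)=G(1-x,y)$.

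\begin{lemma}\label{lem:symbol}
Let $\xi_1,\dots,\xi_4$ be nonzero with sum zero, and let $s=\frac12\sum_j|\xi_j|$. If three of the $\xi_j$ have the same sign, then $m(\xi)=\frac{\pi^2}{12s^2}$. If $\xi$ is a permutation of $s\,(x,1-x,-y,y-1)$ with $x,y\in(0,1)$, then
\[
m(\xi)=\frac{\pi^2}{12s^2}\Bigl(1+\frac{G(x,y)}{X^2Y^2}\Bigr).
\]
\end{lemma}

\begin{proof}
The product $\prod_j\varphi_{h,k}(\xi_j)$ is a symmetric function of the three nodes $-h,0,k$. It is invariant under their common translation because $\sum\xi_j=0$. Its integral over $(h,k)\in\R^2$ is therefore $6m(\xi)$.

Let $\tau^1,\dots,\tau^4$ be independent and uniformly distributed in $\Sigma$. Then $16\prod_j\varphi_{h,k}(\xi_j)$ is the characteristic function of $\sum_j\xi_j\tau^j$ at $(-h,k)$. It is integrable by Plancherel's theorem. By Fourier inversion, $6m(\xi)$ equals $4\pi^2/16$ times the density of $\sum_j\xi_j\tau^j$ at the origin. Thus, for any index $l$,
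\[
m(\xi)=\frac{\pi^2}{12\xi_l^2}\,\mathbb P\Bigl(-\sum_{j\neq l}\frac{\xi_j}{\xi_l}\tau^j\in\Sigma\Bigr).
\]
If three frequencies have the same sign, let $\xi_l$ be the fourth. Then $|\xi_l|=s$, and the probability is one by convexity.

In the other case we may assume $x\le y\le\frac12$, and we take $\xi_l=s(1-x)$. We need the probability that all three coordinates of $y\tau^3+(1-y)\tau^4-x\tau^1$ are nonnegative. It equals $1-3P_1+3P_2$, where $P_i$ is the probability that the first $i$ coordinates are negative; all three cannot be negative. For uniform $\tau$, the coordinate $\tau_1$ has density $2(1-\tau_1)$, and $\mathbb P(\tau_1>\sigma,\tau_2>\sigma')=(1-\sigma-\sigma')_+^2$. Since $x\le y\le1-y$,
\begin{align*}
P_1&=\frac4{x^2Y^2}\iint_{(0,\infty)^2}(x-\sigma-\sigma')_+^2(y-\sigma)(1-y-\sigma')\dd\sigma\dd\sigma'
=\frac1{Y^2}\Bigl(\frac{Yx^2}3-\frac{x^3}{15}+\frac{x^4}{90}\Bigr),\\
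P_2&=\frac4{x^2Y^2}\int_{(0,\infty)^4}(x-\sigma_1-\dots-\sigma_4)_+^2\dd\sigma=\frac{x^4}{90Y^2}.
\end{align*}
The probability is thus $1-x^2/Y+x^3/(5Y^2)$. Dividing by $(1-x)^2$ gives $1+G/(X^2Y^2)$.
\end{proof}

Let $g(x)=x^3+(1-x)^3=1-3X$.

\begin{lemma}\label{lem:psd}
The kernel
\[
K(x,y)=\frac{G(x,y)\,(g(x)+g(y))}{X^2Y^2}-2XY
\]
is positive semidefinite on $(0,1)^2$.
\end{lemma}

\begin{proof}
We multiply by $X^2Y^2$ and use the symmetry $x\mapsto1-x$. It then suffices to show, for finitely many $y_i\in(0,\frac12]$ and $t_i\in\R$, that
\begin{equation}\label{eq:psd}
2\sum_it_i\,g(y_i)Z(y_i)\ge2\Bigl(\sum_it_iY_i^3\Bigr)^2,\qquad\text{where } Z=\sum_jt_jG(\cdot,y_j).
\end{equation}
Expanding in powers of $x$ shows that the polynomial in \eqref{eq:G} exceeds the same polynomial with $x$ and $y$ interchanged by $\frac15(x-y)^5$. Hence, for $y\le\frac12$ and all $x\in(0,1)$,
\[
G(x,y)=(2y^3-y^4)X^2-y^4X+\tfrac15y^5-\tfrac15(y-x)_+^5-\tfrac15(x+y-1)_+^5 .
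\]
It follows that $Z\in C^4([0,1])$ and $-Z^{(6)}=24\sum_it_i(\delta_{y_i}+\delta_{1-y_i})$. Moreover $Z$ is symmetric about $\frac12$, and $Z=Z'=Z''=0$ at both endpoints by \eqref{eq:G}. For every $\zeta\in C^3([0,1])$ with these last two properties,
\[
\int_0^1Z'''\zeta'''=48\sum_it_i\,\zeta(y_i).
\]
We take $\zeta=gZ$ and $\zeta=X^3$. Using $g''=6$ and $(X^3)^{(6)}=-720$, integration by parts yields
\begin{align*}
48\sum_it_i\,g(y_i)Z(y_i)&=\int_0^1(gZ'''+3g'Z''+18Z')Z'''=\int_0^1\bigl(g\,(Z''')^2-27(Z'')^2\bigr),\\
\sum_it_iY_i^3&=15\int_0^1Z=\frac{15}2\int_0^1(x-\tfrac12)^2Z''\dd x .
\end{align*}
Put $z=2x-1$ and $F(z)=Z''(x)$. Then $F$ is even, has mean zero and vanishes at $\pm1$. Since $g=(1+3z^2)/4$, inequality \eqref{eq:psd} becomes
\[
\frac1{24}\int_0^1\bigl((1+3z^2)(F')^2-27F^2\bigr)\dd z\ge2\Bigl(\frac{15}8\int_0^1z^2F\dd z\Bigr)^2 .
\]
This is Lemma~\ref{lem:app}.
\end{proof}

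\begin{proof}[Proof of Theorem~\ref{thm:third}]
Up to a positive constant, $|d|^4$ is the average of $(d\cdot\eta)^4$ over all unit vectors $\eta$. We may therefore assume that $n=1$. Let $f=S'$, so that $\hat f(0)=0$. Differentiating $E(S)=\sum m(\xi)\prod_j\hat f(\xi_j)$ in the direction $|\partial|^3S$ gives
\begin{equation}\label{eq:form}
\langle Q(S),|\partial|^3S\rangle=\sum_{\xi_1+\dots+\xi_4=0}m(\xi)\Bigl(\sum_j|\xi_j|^3\Bigr)\prod_j\hat f(\xi_j).
\end{equation}
We compare this with the nonnegative quartic form
\[
I=24\int_0^\infty\int_0^1(\partial_uU)^2\,(U+t\,\partial_tU)^2\dd u\dd t,\qquad U(u,t)=\sum_\xi\hat f(\xi)e^{i\xi u-t|\xi|}.
\]
With $2s=\sum|\xi_j|$ we have
\[
\int_0^\infty e^{-2st}(1-t|\xi_3|)(1-t|\xi_4|)\dd t=\frac{|\xi_1|+|\xi_2|}{4s^2}+\frac{|\xi_3\xi_4|}{4s^3}.
\]
Averaging over the six choices of two differentiated factors, we find that $I$ has the symmetric symbol
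\[
-\frac1{s^2}\sum_{i<j}\xi_i\xi_j(|\xi_i|+|\xi_j|)-\frac{|\xi_1\xi_2\xi_3\xi_4|}{s^3}\sum_{i<j}\operatorname{sgn}\xi_i\,\operatorname{sgn}\xi_j .
\]
The first term equals $s^{-2}\sum_j|\xi_j|^3$, because $\sum\xi_j=0$. The second vanishes if three signs agree, and equals $2sXY$ if $\xi=s\,(x,1-x,-y,y-1)$. In the latter case $\sum|\xi_j|^3=s^3(g(x)+g(y))$. By Lemma~\ref{lem:symbol} and \eqref{eq:form},
\[
\frac{12}{\pi^2}\langle Q(S),|\partial|^3S\rangle=I+6\sum_{s>0}s\sum_{x,y}K(x,y)\,z_s(x)\overline{z_s(y)},\qquad z_s(x)=\hat f(sx)\hat f(s-sx).
\]
Here $s$ runs over the positive frequencies, and $x,y\in(0,1)$ over the values for which $sx$ and $sy$ are frequencies. The sum is nonnegative by Lemma~\ref{lem:psd}.
\end{proof}

\subsection{The linearization}

We return to general exponents. Fix $s\in(\frac32,2)$, let $\HH=H^s(\R/\Z,\C^n)$, and let $\Lambda$ be the multiplier with symbol $(1+\xi^2)^{-3\nu_+/2}$.

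\begin{lemma}\label{lem:lin}
The map $\Lambda Q:\HH\to\HH$ is a bounded homogeneous polynomial of degree $q-1$. There is a constant $c_\nu$, positive for $\nu\ge0$ and zero for $\nu<0$, such that for every $S\in\HH$ the operator
\[
\psi\mapsto\bigl(\Lambda Q'(S)\psi\bigr)'-c_\nu\Phi'(S')\psi'
\]
is compact from $\HH$ to $H^{s-1}$.
\end{lemma}

\begin{proof}
Let $S$ be a trigonometric polynomial and $f=S'$. Then $Q(S)$ has mean zero, and the Fourier coefficient of $\partial_u(Q(S))$ at $\eta\ne0$ is
\[
q\sum_{\xi_1+\dots+\xi_{q-1}=\eta}\eta^2\,m(\xi_1,\dots,\xi_{q-1},-\eta)\,\bigl(\hat f(\xi_1)\cdot\hat f(\xi_2)\bigr)\cdots\bigl(\hat f(\xi_{q-3})\cdot\hat f(\xi_{q-2})\bigr)\,\hat f(\xi_{q-1}).
\]
By \eqref{eq:phi} we have $|\varphi_{h,k}(\xi)|\lesssim\chi(|\xi|h,|\xi|k)$, where
\[
\chi(h,k)=\min\Bigl(1,\frac1r,\frac1{r\min(h,k)}\Bigr),\qquad\iint_{(0,\infty)^2}(hkr)^{-\nu_+}\chi^2\dd h\dd k<\infty .
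\]
The integral is finite because $\nu_+<\frac23$. Some $\xi_j$ satisfies $|\xi_j|\ge|\eta|/(q-1)$. We apply the Cauchy--Schwarz inequality to the factors belonging to $\xi_j$ and $-\eta$, and bound the others by $\frac12$. For $\nu<0$ we also use $(hkr)^{-\nu}\le1$ on $D$. This gives $|m|\lesssim|\eta|^{3\nu_+-2}$. Since $H^{s-1}$ is an algebra whose norm depends only on the moduli of the Fourier coefficients, the first claim follows by density.

Now fix $\xi_1,\dots,\xi_{q-2}$, let $|\eta|\to\infty$, and rescale $(h,k)$ by $|\eta|$. The factors belonging to the fixed frequencies tend to $\frac12$, and the rescaled domains exhaust $(0,\infty)^2$. By dominated convergence,
\[
|\eta|^{2-3\nu_+}m\to c_\nu:=2^{2-q}\iint_{(0,\infty)^2}(hkr)^{-\nu}|\varphi_{h,k}(1)|^2\dd h\dd k\qquad\text{if }\nu\ge0 .
\]
If $\nu<0$, the rescaled weight $(hkr/|\eta|^3)^{-\nu}$ is bounded on the rescaled domain and tends to zero, so the limit is $0$.

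For a trigonometric polynomial $S$, the operator in the statement is thus a finite sum of frequency shifts composed with multipliers that vanish at infinity, applied to $\psi'$. Hence it is compact. It depends continuously on $S\in\HH$ in the operator norm, so it is compact for all $S\in\HH$.
\end{proof}

\section{The remainder term $R$}\label{sec:R}

\begin{lemma}\label{lem:R}
Let $1\le t\le\infty$ and $\frac12(1+\nu_+)<\alpha<1$, and assume that
\[
\beta:=2-3\nu_+-q(1-\alpha)>0 .
\]
There is $\eps>0$ such that $R(S)$ and $e(S)$ are bounded in $N^\beta_t$ whenever $S$ ranges over a bounded subset of $N^\alpha_{qt}$ with $\|S-T\|_\infty<\eps$. For $p=q=4$ we have $\beta=4\alpha-2$.
\end{lemma}

\begin{proof}
Since $\beta-\alpha<1-\nu_+$, we can choose $\kappa\in(0,1-\nu_+)$ with $\alpha+\kappa>\beta$. Put
\[
\vartheta=\min(\theta,1-\theta),\qquad\eps_1=\rho\,(\vartheta r)^{\alpha-1},\qquad\eps_2=\rho^{\alpha+\kappa}(\vartheta r)^{-\kappa},
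\]
and let $y=(a,b)$. We claim that $\|w\|_{qt}\lesssim r^\alpha$ and
\begin{equation}\label{eq:diffs}
\|\Delta_\rho^jy\|_{qt}\lesssim\eps_j,\qquad\|\Delta_\rho^jv\|_{qt/2}\lesssim r^\alpha\eps_j\qquad(j=1,2).
\end{equation}
It suffices to consider $a$ and $v_1$. We have
\begin{gather*}
a'=\frac{S-S(\cdot-h)}h,\qquad v_1'=\frac{(S-a)^2-(S(\cdot-h)-a)^2}h,\\
v_1=\frac12\int_0^1\!\!\int_0^1\bigl(S(\cdot-h\sigma)-S(\cdot-h\sigma')\bigr)^2\dd\sigma\dd\sigma' .
\end{gather*}
These formulas give the bound for $w$, as well as $\|a'\|_{qt}\lesssim h^{\alpha-1}$ and $\|v_1'\|_{qt/2}\lesssim h^{2\alpha-1}$. This proves \eqref{eq:diffs} for $j=1$. They also give
\[
\|\Delta_\rho^2a\|_{qt}\lesssim\rho^\alpha\min(1,\rho/h),\qquad\|\Delta_\rho^2v_1\|_{qt/2}\lesssim h^\alpha\rho^\alpha\min(1,\rho/h),
\]
which proves it for $j=2$.

Let $V$ be of order $q$ and $(h,k)\in D$. The functions $S$ are equicontinuous. If $\eps$ and $\rho$ are small, the segments joining the values of $y$ at $u$, $u+\rho$ and $u+2\rho$ therefore stay in a fixed compact subset of the domain of the coefficients of $V$. There we have $|\partial_y^i\partial_v^jV|\lesssim w^{q-i-2j}$ for $i+j\le2$. Taylor's formula, H\"older's inequality and \eqref{eq:diffs} yield $\|V\|_t\lesssim r^{q\alpha}$ and
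\[
\|\Delta_\rho^2V\|_t\lesssim r^{(q-1)\alpha}\eps_2+r^{(q-2)\alpha}\eps_1^2
=r^{q\alpha}\Bigl(\bigl(\tfrac\rho r\bigr)^{\alpha+\kappa}\vartheta^{-\kappa}+\bigl(\tfrac\rho r\bigr)^2\vartheta^{2\alpha-2}\Bigr).
\]
On $D$ we have $r^{q\alpha}\omega\dd h\dd k\lesssim r^{\beta-1}\vartheta^{-\nu_+}\dd r\dd\theta$. In particular $\iint_D\omega\|V\|_t\lesssim1$. The powers $\vartheta^{-\nu_+-\kappa}$ and $\vartheta^{-\nu_++2\alpha-2}$ are integrable, and $\beta<\alpha+\kappa<2$. Using the bound on $V$ for $r\le\rho$ and the bound on $\Delta^2_\rho V$ for $r>\rho$, we obtain
\[
\iint_D\omega\,\|\Delta_\rho^2V\|_t\dd h\dd k\lesssim\int_0^\rho r^{\beta-1}\dd r+\int_\rho^1r^{\beta-1}\bigl(\tfrac\rho r\bigr)^{\alpha+\kappa}\dd r\lesssim\rho^\beta .
\]
The operators $A_h^*$, $B_k^*$ and the translations commute with $\Delta_\rho$ and are contractions on $L^t$. This settles all integrals over $D$.

If $\Omega\ne D$, then $\omega=r^{-4}$, and $r\ge\frac12$ on $\Omega\setminus D$. There $\Phi(d)$ is bounded, and $\|\Delta_\rho^2\Phi(d)\|_t\lesssim\eps_2+\eps_1^2$ by \eqref{eq:diffs}. Integration over $\Omega\setminus D$ gives a contribution $\lesssim\rho^{\alpha+\kappa}+\rho^2\lesssim\rho^\beta$.
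\end{proof}

\section{Proof of the main statements}\label{sec:proof}

\subsection{From finite energy to continuous curvature}

In this subsection $p=q=4$, and $\gamma$ is as in Theorem~\ref{thm:main}. We write $e$ for $e(T)$ and $R$ for $R(T)+C_0$, so that
\begin{equation}\label{eq:EL4}
Q(T)+(\lambda+e)T=R,\qquad\lambda>0,\quad e\ge0,\quad|T|=1 .
\end{equation}

\begin{lemma}\label{lem:step1}
We have $R,e\in N^{1.3}_2$.
\end{lemma}

\begin{proof}
Testing \eqref{eq:EL4} with $\Delta_\rho^*\Delta_\rho T$ and using \eqref{eq:mon}, we find
\begin{equation}\label{eq:dq}
E(\Delta_\rho T)+\lambda\|\Delta_\rho T\|_2^2\le\int_0^1\bigl(|\Delta_\rho R|+|\Delta_\rho e|\bigr)|\Delta_\rho T| .
\end{equation}
Moreover, $\|\Delta_\rho^2T\|_4^4\lesssim\rho^2E(\Delta_\rho T)$ by \eqref{eq:lower}.

Suppose that $T\in N^\alpha_4$ with $\frac12\le\alpha<\frac34$. This holds initially for $\alpha=\frac12$. Then $\|\Delta_\rho T\|_\infty\lesssim\rho^{\alpha-1/4}$ and
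\[
\|\Delta_\rho R\|_1+\|\Delta_\rho e\|_1\lesssim\rho^{4\alpha-2}.
\]
For $\alpha=\frac12$ the latter follows from $R,e\in L^1$, and for $\alpha>\frac12$ from Lemma~\ref{lem:R} with $t=1$. Hence $E(\Delta_\rho T)\lesssim\rho^{5\alpha-9/4}$, and $T\in N_4^{\alpha'}$ with
\[
\alpha'=\tfrac1{16}(20\alpha-1)\ge\alpha+\tfrac1{16}.
\]
By iteration, $T\in N^\alpha_4$ for all $\alpha<\frac34$. One more step gives this for all $\alpha<\frac78$.

In particular $T\in N_4^{0.85}\subset N_8^{0.725}$, and Lemma~\ref{lem:R} with $t=2$ gives $R,e\in N_2^{0.9}$. Now \eqref{eq:dq} and Young's inequality yield $E(\Delta_\rho T)\lesssim\rho^{1.8}$. Thus $T\in N_4^{0.95}\subset N_8^{0.825}$. Applying Lemma~\ref{lem:R} once more proves the claim.
\end{proof}

The next lemma is where Theorem~\ref{thm:third} enters.

\begin{lemma}\label{lem:step2}
Suppose that $R,e\in N^\beta_2$. If $1<\beta<\frac32$, then $T\in N^\beta_2$. If $\frac32<\beta<2$, then $T\in H^{3/2}$.
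\end{lemma}

\begin{proof}
Let $R_\rho$ and $e_\rho$ be mollifications at scale $\rho\le1$ with an even nonnegative kernel. Then $e_\rho\ge0$ and
\[
\|R-R_\rho\|_2+\|e-e_\rho\|_2\lesssim\rho^\beta,\qquad\|R_\rho\|_{H^{3/2}}+\|e_\rho\|_{H^{3/2}}\lesssim1+\rho^{\beta-3/2}.
\]
Both functions are bounded in $H^1$ and in $N_\infty^{\beta-1/2}$, uniformly in $\rho$. As $\beta-\frac12>\frac12$,
\begin{equation}\label{eq:ereg}
\int_0^\infty\sigma^{-2}\|\Delta_\sigma e_\rho\|_\infty^2\dd\sigma\lesssim1 .
\end{equation}
Let $S$ minimize the coercive convex functional
\[
E(S)+\int_0^1\Bigl(\tfrac12(\lambda+e_\rho)|S|^2-R_\rho\cdot S\Bigr)
\]
among real trigonometric polynomials of degree at most $M$. Then
\begin{equation}\label{eq:approx}
Q(S)+(\lambda+e_\rho)S=R_\rho
\end{equation}
holds when tested with such polynomials. The constants below do not depend on $M$ or $\rho$.

Testing with $S$ gives $\|S\|_2\lesssim1$. Next, $\langle Q(S),-S''\rangle\ge0$ because $\Phi'\ge0$. Testing with $-S''$ therefore gives
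\[
\lambda\|S'\|_2\le\|R_\rho'\|_2+\|e_\rho'\|_2\|S\|_\infty\lesssim1+\|S\|_{H^1}^{1/2},
\]
so $\|S\|_{H^1}\lesssim1$.

Finally we test with $|\partial|^3S$. Put $f=S'$ and $\mu^2=\int f\cdot|\partial|f$. By Theorem~\ref{thm:third},
\[
\int_0^1(\lambda+e_\rho)f\cdot|\partial|f\le\int_0^1(R_\rho'-e_\rho'S)\cdot|\partial|f\lesssim(1+\rho^{\beta-3/2})\,\mu,
\]
where we used that $H^1$-functions are multipliers of $H^{1/2}$. By \eqref{eq:ereg}, the left-hand side satisfies
\[
\int_0^1(\lambda+e_\rho)f\cdot|\partial|f=\frac1\pi\int_0^\infty\int_0^1\Delta_\sigma\bigl((\lambda+e_\rho)f\bigr)\cdot\Delta_\sigma f\dd u\,\frac{\dd\sigma}{\sigma^2}\ge\lambda\mu^2-C\|f\|_2\,\mu .
\]
Hence $\|S\|_{H^{3/2}}\lesssim1+\rho^{\beta-3/2}$.

As $M\to\infty$, a subsequence converges in $W^{1/2,4}$ to a solution $S_\rho$ of \eqref{eq:approx} that satisfies the same bound. On the other hand,
\[
Q(T)+(\lambda+e_\rho)T=R+(e_\rho-e)T .
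\]
We subtract the two equations, test with $T-S_\rho$ and use \eqref{eq:mon}. This gives $\|T-S_\rho\|_2\lesssim\rho^\beta$. If $\beta<\frac32$, it follows that
\[
\|\Delta_\rho^2T\|_2\lesssim\rho^\beta+\rho^{3/2}\|S_\rho\|_{H^{3/2}}\lesssim\rho^\beta .
\]
If $\beta>\frac32$, the functions $S_\rho$ are bounded in $H^{3/2}$ and converge to $T$, so $T\in H^{3/2}$.
\end{proof}

\begin{proposition}\label{prop:reg}
We have $T\in N_2^{1.7}$. In particular, $\gamma\in H^{1+s}$ for some $s>\frac32$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:step1} and \ref{lem:step2}, $T\in N_2^{1.3}\subset N_8^{0.925}$. Lemma~\ref{lem:R} now gives $R,e\in N_2^{1.7}$, and Lemma~\ref{lem:step2} gives $T\in H^{3/2}$. In particular, $e$ is Lipschitz and $\|\Delta_\sigma T\|_2\lesssim\sigma$.

We test \eqref{eq:EL4} with $(\Delta_\sigma^*)^2\Delta_\sigma^2T$, where $0<\sigma\le1$. We have
\[
\Delta_\sigma^2\bigl((\lambda+e)T\bigr)=(\lambda+e(\cdot+2\sigma))\Delta_\sigma^2T+2(\Delta_\sigma e)(\cdot+\sigma)\,\Delta_\sigma T+(\Delta_\sigma^2e)\,T,
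\]
and the last two terms are $O(\sigma^{1.7})$ in $L^2$. Hence \eqref{eq:fourth} yields
\begin{equation}\label{eq:last}
\|\Delta_\sigma^2T\|_2^2\lesssim\sigma^{3.4}+E(\Delta_\sigma T).
\end{equation}
Let $\Theta(\rho)=\sum_\xi\min(1,\rho|\xi|)^4|\hat T(\xi)|^2$. This function is nondecreasing, and
\[
\|\Delta_\rho^2T\|_2^2\lesssim\Theta(\rho)\lesssim\frac1\rho\int_0^\rho\|\Delta_\sigma^2T\|_2^2\dd\sigma .
\]
Given $\eps>0$, split $T=T_1+T_2$, where $T_1$ is a Fourier partial sum and $\|T_2\|_{H^{3/2}}\le\eps$. Then $E(\Delta_\sigma T_1)\le C_\eps\sigma^4$. By the embedding $H^{3/4}\subset W^{1/2,4}$ and the Cauchy--Schwarz inequality,
\[
E(\Delta_\sigma T_2)\lesssim\Bigl(\sum_\xi\min(1,\sigma|\xi|)^2|\xi|^{3/2}|\hat T_2(\xi)|^2\Bigr)^2\lesssim\eps^2\,\Theta(\sigma).
\]
Averaging \eqref{eq:last} over $\sigma\in(0,\rho)$ gives
\[
\Theta(\rho)\le C\rho^{3.4}+C_\eps\rho^4+C\eps^2\Theta(\rho),
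\]
with $C$ independent of $\eps$. For small $\eps$ we can absorb the last term, and conclude that $\Theta(\rho)\lesssim\rho^{3.4}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:even}}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We may assume $s<2$. On a small ball around $T$ in $\HH$ we consider
\[
\NN(S)=\Lambda\bigl(Q(S)+(\lambda+e(S))S-R(S)-C_0\bigr).
\]
By Proposition~\ref{prop:EL} and translation invariance, $\NN(T(\cdot+\tau))=0$ for all small real $\tau$.

\emph{Step 1: $\NN$ is holomorphic with values in $\HH$.}
Since $\HH\subset C^1$, Lemma~\ref{lem:R} applies with $t=\infty$ and $\alpha$ arbitrarily close to $1$. As $s<2$ and $3\nu_+<2$, we can choose $\alpha$ and $s'$ such that
\[
\max(0,s-3\nu_+)<s'<\beta,
\]
and such that $s'\le s$ if $\nu>0$. Then $R$ and $e$ are bounded maps into $H^{s'}$. Their defining integrals converge in $C^0$, uniformly in $S$, and the integrands are holomorphic in $S$. Thus their Fourier coefficients are holomorphic functions of $S$. Together with boundedness, this shows that $R$ and $e$ are holomorphic maps into $H^{s'}$.

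The operator $\Lambda:H^{s'}\to\HH$ is compact. The product $(\lambda+e(S))S$ is holomorphic with values in $\HH$ if $\nu\le0$, and with values in $H^{s'}$ if $\nu>0$. Together with Lemma~\ref{lem:lin}, this proves the claim.

\emph{Step 2: the linearization.}
By Step 1 and Lemma~\ref{lem:lin},
\[
(\NN'(T)\psi)'=\mathcal A\psi'+\mathcal K\psi,\qquad
\mathcal A=\begin{cases}c_\nu\Phi'(\gamma'')+(\lambda+e(T))\operatorname{Id}&\text{if }\nu\le0,\\ c_\nu\Phi'(\gamma'')&\text{if }\nu>0,\end{cases}
\]
where $\mathcal K:\HH\to H^{s-1}$ is compact. We have $\Phi'(\gamma'')\ge q|\gamma''|^{q-2}\operatorname{Id}$, $\lambda>0$ and $e(T)\ge0$. Under the hypotheses of the theorem, the real symmetric matrix $\mathcal A$ is therefore uniformly positive definite. Its entries lie in the algebra $H^{s-1}$, and so do those of its inverse.

Let $P_M$ be the projection onto trigonometric polynomials of degree at most $M$. By compactness, $\|\mathcal K(\operatorname{Id}-P_M)\|\to0$ as $M\to\infty$. For a fixed large $M$ we obtain
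\[
\|\psi\|_\HH\lesssim\|\NN'(T)\psi\|_\HH+\|P_M\psi\|_\HH .
\]
Hence $(\NN'(T),P_M):\HH\to\HH\times\HH$ is injective with closed range. Since these are Hilbert spaces, it has a bounded left inverse $L$.

\emph{Step 3: conclusion.}
The holomorphic map $\mathcal F(S)=L(\NN(S),P_MS)$ satisfies $\mathcal F'(T)=\operatorname{Id}$. It therefore has a holomorphic local inverse. The translates of $T$ depend continuously on $\tau$ in $\HH$, so for small real $\tau$,
\[
T(\cdot+\tau)=\mathcal F^{-1}\bigl(L(0,P_MT(\cdot+\tau))\bigr).
\]
The function $\tau\mapsto P_MT(\cdot+\tau)$ is a trigonometric polynomial. Thus the right-hand side is analytic in $\tau$ near $0$. Evaluating at any $u\in\R/\Z$ shows that $T$ is analytic near $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reg}, the curve $\gamma$ satisfies the hypotheses of Theorem~\ref{thm:even} with $p=q=4$.
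\end{proof}

\section{Consequences for critical knots}\label{sec:cons}

\begin{corollary}
In every tame knot class, $\M^4$ attains its minimum among simple regular $C^1$-curves of length one in $\R^3$. The arc-length parametrization of every minimizer is analytic.
\end{corollary}

\begin{proof}
Minimizers exist by \cite[Theorem~2]{BR}. The product of $\M^4$ and the length is scale-invariant, and small $C^1$-perturbations preserve the knot class. A minimizer is therefore a critical point of this product, and hence critical for $\M^4$ with respect to fixed length. Now apply Theorem~\ref{thm:main}.
\end{proof}

The identity theorem has the following consequences, in the spirit of \cite[Section~6]{SV}.

\begin{corollary}
The curvature of a curve as in Theorem~\ref{thm:main} has only finitely many zeros. Two such curves that share an arc have the same image.
\end{corollary}

\begin{proof}
The analytic function $|\gamma''|^2$ does not vanish identically, as $\gamma$ is closed. If two such curves share an arc, they agree on an interval after a substitution $u\mapsto u_0\pm u$, and hence everywhere.
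\end{proof}

\appendix
\section{An inequality of Poincar\'e type}

\begin{lemma}\label{lem:app}
Let $F\in C^2([-1,1])$ be real and even, with $F(1)=0$ and $\int_0^1F=0$. Then
\[
\int_0^1\bigl((1+3z^2)(F')^2-27F^2\bigr)\dd z\ge\frac{675}4\Bigl(\int_0^1z^2F\dd z\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Expand $F=\sum_jc_jL_j$ in Legendre polynomials, where $j=2,4,6,\dots$ and $\int_0^1L_j^2=1/(2j+1)$. Since $\int_0^1z^2F=\frac2{15}c_2$, the right-hand side of the claim equals $3c_2^2$. We write $1+3z^2=(1-z^2)+4z^2$. First,
\[
\int_0^1\bigl((1-z^2)(F')^2-27F^2\bigr)=\sum_j\frac{j(j+1)-27}{2j+1}c_j^2\ge-\tfrac{21}5c_2^2-\tfrac79c_4^2+\tfrac{15}{13}c_6^2+\tfrac{45}{17}c_8^2 .
\]
Next, for even $i$ and $j$, the integral $\int_0^1(zL_j)'L_i$ equals $1$ if $i<j$, equals $\frac{j+1}{2j+1}$ if $i=j$, and vanishes if $i>j$. As $F(1)=0$, the numbers $\ell_j=-\int_0^1zF'L_j=\int_0^1F\,(zL_j)'$ are therefore
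\[
\ell_2=\tfrac35c_2,\quad\ell_4=c_2+\tfrac59c_4,\quad\ell_6=c_2+c_4+\tfrac7{13}c_6,\quad\ell_8=c_2+c_4+c_6+\tfrac9{17}c_8 .
\]
By Bessel's inequality,
\[
4\int_0^1z^2(F')^2\ge\tfrac{36}5c_2^2+36\ell_4^2+52\ell_6^2+68\ell_8^2 .
\]
Since $\frac{36}5-\frac{21}5=3$, it remains to show that
\[
\Xi:=36\ell_4^2+52\ell_6^2+68\ell_8^2+\tfrac{15}{13}c_6^2+\tfrac{45}{17}c_8^2\ge\tfrac79c_4^2 .
\]
We have $\frac49c_4=-\ell_4+2\ell_6-\ell_8-\frac1{13}c_6+\frac9{17}c_8$. The Cauchy--Schwarz inequality gives
\[
\tfrac{16}{81}c_4^2\le\Bigl(\tfrac1{36}+\tfrac1{13}+\tfrac1{68}+\tfrac1{195}+\tfrac9{85}\Bigr)\Xi\le\tfrac14\,\Xi .
\]
Hence $\Xi\ge\frac{64}{81}c_4^2\ge\frac79c_4^2$.
\end{proof}

\end{document}
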